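# The preservativity logics of HA and HA + MP are decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the full $\Sigma_1$-preservativity logic of Heyting Arithmetic is decidable, and we characterize it by finite certificates. The same proof works for Heyting Arithmetic with Markov's principle, so the provability logic of that theory is decidable too. We also refute Iemhoff's conjecture that the preservativity logic of HA is $\mathsf{iPH}$.

## 1. Introduction

Throughout, $\mathsf T$ is either HA or HA + MP, where MP is the scheme
$$\forall u(\varphi\vee\neg\varphi)\wedge\neg\neg\exists u\,\varphi\to\exists u\,\varphi .$$
We write $\Box$ for provability in $\mathsf T$. Visser's *preservativity* statement $\varphi\rhd\psi$ is the arithmetization of

> for every $\Sigma_1$ sentence $\sigma$, if $\mathsf T\vdash\sigma\to\varphi$ then $\mathsf T\vdash\sigma\to\psi$.

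It is the constructive counterpart of interpretability, and $\top\rhd\psi$ is equivalent to $\Box\psi$.

Modal formulas are built from variables with $\top,\bot,\wedge,\vee,\to,\rhd$, and $\Box A$ abbreviates $\top\rhd A$. We allow three sorts of variables: unrestricted, $\Pi_2$ and $\Sigma_1$. An *interpretation* $*$ sends each variable to an arithmetical sentence of its sort, and reads $\rhd$ as preservativity.

The *preservativity logic* of $\mathsf T$ is the set of $A$ such that $\mathsf T\vdash A^*$ for all $*$. On its face it is only a $\Pi^0_2$ set. Its $\Box$-fragment with unrestricted variables is the *provability logic* of $\mathsf T$.

**Previous results.** For PA, Solovay [So] determined the provability logic, and Berarducci [Be] and Shavrukov [Sh] determined the interpretability logic.

For HA, Visser [Vi] decided the closed fragment of the provability logic. Ardeshir and Mojtahedi [AM] axiomatized and decided the $\Box$-fragment with $\Sigma_1$ variables; see also [VZ]. The strongest result so far is Mojtahedi's [Mo], which axiomatizes and decides the provability logic of HA.

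For preservativity, de Jongh and Visser proved a system $\mathsf{iPH}$ sound, and Iemhoff [Ie] conjectured that it is complete. This is recorded as open in [Mo]; see also [LV]. To my knowledge, neither the preservativity logic of HA nor the provability logic of HA + MP was known to be recursively enumerable.

**Theorem A.** *The preservativity logics of HA and of HA + MP, with all three sorts of variables, are decidable. From a formula outside the logic one can compute a refuting interpretation whose values are propositional combinations of $\Pi_2$ sentences.*

**Theorem B.** *The formula $\Box\neg\neg(p\rhd\bot)\to\Box(p\rhd\bot)$ belongs to the preservativity logic of HA but not to $\mathsf{iPH}$. So Iemhoff's conjecture is false.*

Theorem A follows from an exact combinatorial description of the two logics, Theorem 4. It contains the decidability theorems of [AM] and [Mo], and its proof uses neither. We do not give a list of axiom schemes or a complexity bound.

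Several ingredients come from earlier work: the translations of Friedman and de Jongh, Smoryński's method of adding a root to Kripke models [Tr, Ch. V], and Solovay functions with ranks as in [Be, Sh]. Turning an extension property into a substitution is an idea of Ghilardi [Gh], brought into provability logic in [Mo].

## 2. Arithmetical tools

We take the basic axioms of arithmetic to be quantifier-free, and count $\Sigma_1$ formulas as $\Pi_2$. Let $\mathsf T_x$ consist of the axioms of $\mathsf T$ with code at most $x$, together with a fixed finite set of axioms of HA sufficient for elementary syntax. Define $\mathrm{PA}_x$ likewise. We write $\Box_x,\Box^c,\Box^c_x$ for provability in $\mathsf T_x,\mathrm{PA},\mathrm{PA}_x$. A dot indicates substitution of a numeral.

The following facts are standard, and each is verifiable in HA [Tr, Fr, Vi].

* **(F1)** $\mathrm{HA}\vdash\sigma(\vec u)\to\Box_0\sigma(\dot{\vec u})$ for $\Sigma_1$ formulas $\sigma$. The derivability conditions and Löb's theorem hold.
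* **(F2)** For all $n$ and $\varphi$, $\mathsf T\vdash\forall\vec u\,(\Box_n\varphi(\dot{\vec u})\to\varphi(\vec u))$. The same holds for PA and $\Box_n^c$. (The case HA + MP follows from the case HA by the deduction theorem.)
* **(F3)** For a sentence $R$, let $\varphi^R$ result from replacing every atomic formula $\alpha$, including $\bot$, by $\alpha\vee R$. If $\mathrm{HA}+\Gamma\vdash\varphi$, then $\mathrm{HA}+\Gamma^R\vdash\varphi^R$. For $\Sigma_1$ formulas, $\mathrm{HA}\vdash\sigma^R\leftrightarrow\sigma\vee R$.
* **(F4)** If $\Gamma\cup\{\varphi\}$ consists of $\Pi_2$ sentences and $\mathrm{PA}+\Gamma\vdash\varphi$, then $\mathrm{HA}+\Gamma\vdash\varphi$.

Facts (F3) and (F4) remain true when new constants are present. HA also proves the well-known equivalence
$$\varphi\rhd\psi\ \leftrightarrow\ \forall x\,\Box(\Box_{\dot x}\varphi\to\psi).\tag{1}$$
From left to right, take $\sigma=\Box_x\varphi$ and use (F2). Conversely, $\Box_x(\sigma\to\varphi)$ gives $\Box(\sigma\to\Box_{\dot x}\varphi)$ by (F1). We therefore always write $\varphi\rhd\psi$ as a $\Pi_2$ sentence.

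We need de Jongh's translation [Vi], with a variant for MP. Fix a sentence $E$ and a variable $x$. Put
$$K\varphi=\Box_x(E\to\varphi)\ \text{ for HA},\qquad K\varphi=\varphi\wedge\Box_x(E\to\varphi)\ \text{ for HA + MP},$$
where the free variables of $\varphi$ are dotted under the box. The translation $\varphi^\bullet$ fixes atomic formulas, commutes with $\wedge,\vee,\exists$, and satisfies
$$(\varphi\to\psi)^\bullet=(\varphi^\bullet\to\psi^\bullet)\wedge K(\varphi\to\psi),\qquad(\forall u\,\varphi)^\bullet=\forall u\,\varphi^\bullet\wedge K\forall u\,\varphi .$$
A *reflection formula* is a formula $\rho(x)$ of the form $\Box_x\varphi\to\varphi$ or $\Box_x\varphi\to\varphi^\bullet$, where $\varphi$ and $E$ are sentences without new constants.

**Lemma 1.** *HA proves $\varphi^\bullet\to K\varphi$ for all $\varphi$, and $\varphi^\bullet\leftrightarrow\varphi\wedge K\varphi$ for $\Pi_2$ formulas $\varphi$. For each reflection formula $\rho$, HA proves $\forall x\,\Box\rho(\dot x)$.*

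*Proof.* The first claim follows by induction on $\varphi$, using (F1) for atomic formulas. Induction and (F1) also give $\sigma^\bullet\leftrightarrow\sigma$ for $\Sigma_1$ formulas, and the second claim follows.

For the third claim, give $x$ the value $n$. We transform a natural deduction of $\varphi$ from assumptions $\Gamma$ in $\mathsf T_n$ into a deduction of $\varphi^\bullet$ from $\Gamma^\bullet$.

The introduction rules for $\to$ and $\forall$ require the extra conjunct $K\varphi$. It is available because $\Gamma^\bullet$ implies $K\gamma$ for each $\gamma\in\Gamma$, and $K$ is closed under deductions in $\mathsf T_n$. By (F1), the translation commutes with substitution of terms up to provable equivalence. So the other rules are immediate.

For axioms, the $K$-conjuncts are obtained in the same way. The basic axioms imply their translations. Induction for $\psi$ is translated using induction for $\psi^\bullet$. For MP, the formulas $(\forall u(\psi\vee\neg\psi))^\bullet$ and $(\neg\neg\exists u\,\psi)^\bullet$ imply their untranslated forms, so MP gives $u$ with $\psi(u)$. Since $(\neg\psi(u))^\bullet$ implies $\neg\psi(u)$, we get $\psi^\bullet(u)$.

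The new deduction uses only $\mathsf T_n$, a fixed finite part of HA, and induction for formulas $\psi^\bullet$ with $\psi$ of code at most $n$. The transformation is primitive recursive. Hence HA proves $\Box_x\varphi\to\Box_{f(x)}\varphi^\bullet(\dot x)$ for a primitive recursive $f$. Now (F2) gives the claim for both kinds of reflection formula. ∎

## 3. Types

Fix a finite set $\Phi$ of modal formulas that contains $\top$ and $\bot$, is closed under subformulas, and contains $\Box D$ whenever it contains $B\rhd D$. Let $\Phi_2$ consist of its $\rhd$-formulas and its $\Sigma_1$ and $\Pi_2$ variables. Let $\Phi_1\subseteq\Phi_2$ consist of its $\Box$-formulas and its $\Sigma_1$ variables.

A *type* is a set $t\subseteq\Phi$ that contains $\top$, omits $\bot$, obeys the truth tables of $\wedge$ and $\vee$, and is closed under modus ponens. Put
$$\nu_t=\bigwedge t\to\bigvee(\Phi\setminus t).$$
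For a set $Y$ of types we use the convention $\bigcap\emptyset=\Phi$.

A type $t$ is a *root over* $Y$ if $t\subseteq\bigcap Y$ and, for all $B\to D\in\Phi$,
$$B\to D\in t\iff B\to D\in\textstyle\bigcap Y\ \text{ and }\ (B\in t\Rightarrow D\in t).$$
This is the condition on the type of a new root placed below Kripke models whose roots have the types in $Y$. A *colour* is a root over $\emptyset$, that is, a classical valuation. For a colour $c$ we make three definitions.

* For HA, every $Y$ is *$c$-admissible*. For HA + MP, $Y$ is *$c$-admissible* if $Y=\emptyset$ or $c\in Y$.
* A *$c$-root over* $Y$ is a root $t$ over a $c$-admissible $Y$ such that $t\cap\Phi_2=c\cap\bigcap Y\cap\Phi_2$, and such that $t=c$ if $Y=\emptyset$.
* A set $X$ of types is *$c$-closed* if it contains a $c$-root over every $c$-admissible $Y\subseteq X$. In particular $c\in X$.

Admissibility is the only point at which the combinatorial descriptions of the two logics differ.

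Now fix an interpretation $*$. A *theory* is a consistent, deductively closed set of sentences containing $\mathsf T$, possibly with new constants. It is *prime* if it has the disjunction property, and *complete* if it is maximal. The type of a prime theory $\Gamma$ is $\{B\in\Phi:B^*\in\Gamma\}$. Complete theories are prime, and their types are colours.

For a complete theory $C$ and a constant $a$, put
$$X_a(C)=\{t:\Box_a\nu_t^*\notin C\}.$$
Intuitionistic propositional logic, IPC, proves $B\leftrightarrow\bigwedge\{\nu_t:B\notin t\}$ for $B\in\Phi$, as one sees in Kripke models. Hence
$$B\in\textstyle\bigcap X_a(C)\iff\Box_aB^*\in C.\tag{2}$$

**Lemma 2 (extension).** *Let $C$ be complete of type $c$, and suppose $\rho(a)\in C$ for all reflection formulas $\rho$. Then $X_a(C)$ is $c$-closed.*

*Proof.* Since $\nu_c^*\notin C$, reflection gives $c\in X_a(C)$.

Let $Y\subseteq X_a(C)$ be nonempty and $c$-admissible. Use the translation with $x=a$ and $E=(\bigwedge\bigcap Y)^*$. For $B\in\Phi$ we claim that $KB^*\in C$ iff $B\in\bigcap Y$. If $B\in\bigcap Y$, then $E\to B^*$ is a logical theorem, and in the MP case also $B\in c$. If $B\notin t'\in Y$, then $E\to B^*$ logically implies $\nu_{t'}^*$, so $KB^*\notin C$.

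By this claim and Lemma 1, $t=\{B\in\Phi:(B^*)^\bullet\in C\}$ is a $c$-root over $Y$. By the definition of $t$, we have $(\nu_t^*)^\bullet\notin C$. Reflection now gives $t\in X_a(C)$. ∎

For $N\models\mathrm{PA}$, let $\mathrm{Diag}(N)$ be the set of $\Sigma_1$ sentences with parameters that are true in $N$. Let
$$\Pr(N)=\{\varphi(\vec a):\vec a\in N,\ N\models\Box\varphi(\dot{\vec a})\},$$
where $\varphi$ ranges over standard formulas. This set is deductively closed. It contains $\mathsf T$, $\mathrm{Diag}(N)$, and $\rho(a)$ for all reflection formulas $\rho$ and all $a\in N$. For $\mathsf T=\mathrm{HA}$ it is closed under the translation in (F3).

**Lemma 3 (decomposition).** *Let $\Gamma$ be prime of type $t$. There are a prime $\Delta\supseteq\Gamma$ of type $t$ and a complete $C$, in the same language, with the following properties.*

1. *$C$ contains the $\Pi_2$ sentences of $\Delta$, and $C$ and $\Delta$ have the same $\Sigma_1$ sentences.*
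2. *If $\Pr(N)\subseteq\Gamma$, then $\Pr(N)\subseteq C$.*
3. *Let $c$ be the type of $C$, and $Y$ the set of types of proper prime extensions of $\Delta$. Then $t$ is a $c$-root over $Y$, and every member of $Y$ strictly includes $t$.*

*Proof.* Put $R=(\bigvee(\Phi\setminus t))^*$. Let $\Delta\supseteq\Gamma$ be a maximal theory omitting $R$. For every sentence $\varphi$, either $\varphi\in\Delta$ or $\varphi\to R\in\Delta$. So $\Delta$ is prime of type $t$, and its proper prime extensions have strictly larger types. By the usual prime extension lemma, $t$ is a root over $Y$.

If $\Delta$ is complete, take $C=\Delta$. Otherwise $Y\ne\emptyset$, and we distinguish the two theories.

*Case HA.* Put $C=\{\varphi:\varphi^R\in\Delta\}$. By (F3), this is a theory satisfying 1 and 2. It is complete because $(\neg\varphi)^R$ is equivalent to $\varphi^R\to R$.

It remains to show that each $P\in c\cap\bigcap Y\cap\Phi_2$ belongs to $t$. Write $P^*=\forall u\,\sigma(u)$. Since $P\in c$, we have $\forall u(\sigma(u)\vee R)\in\Delta$. Since $P\in\bigcap Y$, we have $R\to P^*\in\Delta$. Together these give $P^*\in\Delta$.

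*Case HA + MP.* The set $\Delta\cup\{\neg\sigma:\sigma\in\Sigma_1,\ \sigma\notin\Delta\}$ is consistent, by MP and primeness. Let $C$ be a complete extension of it. Then 1 and 2 hold, and $c\in Y$. If $P\in\bigcap Y\cap\Phi_2$, then every complete extension of $\Delta$ contains $P^*$. So $\neg\neg P^*\in\Delta$, and MP gives $P^*\in\Delta$. ∎

## 4. The characterization

A set $X$ of types *respects* $d\subseteq\Phi$ if, for every $B\rhd D\in d$, $B\in\bigcap X$ implies $D\in\bigcap X$.

A *position* is a tuple
$$q=\big(c;\ (d_1,X_1),\dots,(d_k,X_k);\ j\big),\qquad 0\le j\le k,$$
such that:

* $c$ is a colour, and each $d_i\subseteq\Phi_2$;
* $X_1\supseteq\dots\supseteq X_k$ are sets of types, and $X_i$ respects $d_i$;
* $X_i$ is $c$-closed for $i\le j$.

We call $k$ the *length* and $X_i$ the *label* of *level* $i$. Levels $i\le j$ are *live*, and the others are *dead*. Informally, a level stands for a model of PA that satisfies $d_i$. Its label lists the types that are currently consistent with the fragments $\mathsf T_a$ indexed in that model.

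A *successor* of $q$ is a position
$$q'=\big(c';\ (d_1,X'_1),\dots,(d_k,X'_k),(c\cap\Phi_2,X'_{k+1});\ j'\big)$$
with $c\cap\Phi_1\subseteq c'$ and $X_i'\subseteq X_i$ for $i\le k$. There are two kinds of *challenge* to $q$.

* **(R)** A formula $B\rhd D\in\Phi\setminus c$. An *answer* is a successor with $j'=k+1$, $B\in\bigcap X'_{k+1}$, $D\notin\bigcap X'_{k+1}$, and $c'\cap\Phi_1\ne c\cap\Phi_1$.
* **(S)** A pair $(i,t)$ with $i\le j$ and $t\in X_i$. An *answer* is a successor with $j'=i$ and $t\in X_i'$, such that $t$ is a $c'$-root over some $Y\subseteq X_i'$ whose members all strictly include $t$.

A *system* is a set of positions in which every challenge to a member has an answer in the set. A union of systems is a system, so there is a largest system $\mathcal W$.

Two adjacent levels $(d,X),(d',X)$ with the same label, both live or both dead, may be *merged* into $(d\cup d',X)$. A *compression* of a position is the result of zero or more merges. A *certificate* is a finite set of positions in which every challenge to a member has an answer with a compression in the set.

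A position *refutes* $A$ if it has the form $(c;(\emptyset,X);1)$ with $A\notin\bigcap X$.

**Theorem 4.** *For $A\in\Phi$ the following are equivalent.*

1. *$\mathsf T\nvdash A^*$ for some interpretation $*$.*
2. *$\mathcal W$ contains a position refuting $A$.*
3. *Some certificate contains a position refuting $A$.*

We prove $1\Rightarrow2$ in §5, $2\Rightarrow3$ in §6, and $3\Rightarrow1$ in §§7–8.

*Proof of Theorem A from Theorem 4.* Given $A$, compute a suitable $\Phi$. Condition 3 is recursively enumerable.

Let $\mathcal W_0$ be the set of all positions. Let $\mathcal W_{n+1}$ consist of the positions all of whose challenges have answers in $\mathcal W_n$. Each position has finitely many successors. So these decreasing sets are uniformly decidable, and their intersection is $\mathcal W$. Only finitely many positions refute $A$, so the negation of condition 2 is recursively enumerable too.

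Hence the logic is decidable. The interpretation in §8 is computed from a certificate and has the stated form. ∎

## 5. From arithmetic to a system

Fix $*$ with $\mathsf T\nvdash A^*$. A *realization* consists of:

* models $N_1\subseteq\dots\subseteq N_k$ of PA, with $k\geq1$, whose inclusions preserve $\Sigma_1$ formulas;
* sets $d_i\subseteq\Phi_2$ with $N_i\models d_i^*$;
* a complete theory $C\supseteq\mathrm{Diag}(N_k)$ with constants from $N_k$;
* a number $j\le k$ such that $\Pr(N_i)\subseteq C$ for $i\le j$.

Note that $\Pr(N_i)$ increases with $i$. Let $c$ be the type of $C$, and put $X_i=\bigcap_{a\in N_i}X_a(C)$. There are finitely many types, so $X_i=X_a(C)$ for all sufficiently large $a\in N_i$.

These data form a position. The live labels are $c$-closed by Lemma 2. To see that $X_i$ respects $d_i$, let $B\rhd D\in d_i$ and $B\in\bigcap X_i$. By (2), $\Box_aB^*\in C$ for some $a\in N_i$. By (1), $N_i\models\Box_b(\Box_{\dot a}B^*\to D^*)$ for some $b\in N_i$, and this $\Sigma_1$ sentence lies in $C$. Then (F1) gives $\Box_bD^*\in C$, so $D\in\bigcap X_i$.

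We shall use the following observation.

> **(∗)** Suppose a prime theory $\Delta\supseteq\Pr(N_i)$ has the same $\Sigma_1$ sentences as $C$. Then $X_i$ contains the type of every prime extension of $\Delta$.

Indeed, if $\Box_a\nu_t^*\in C$ with $a\in N_i$, then $\nu_t^*\in\Delta$ by reflection.

We show that the realized positions form a system. Given a realization and a challenge, we choose a model $N_{k+1}=N$ of PA and of the $\Pi_2$ sentences of $C$. Such models exist by (F4). Any such $N$ satisfies $(c\cap\Phi_2)^*$, and we may regard it as an extension of $N_k$. We also choose a prime theory $\Gamma\supseteq\mathrm{Diag}(N)$, as follows.

*Challenge $B\rhd D$.* By (F4) we can choose $N\models\neg(B\rhd D)^*$. By (1), there is $a\in N$ such that $N\models\neg\Box(\sigma\to D^*)$, where $\sigma=\Box_aB^*$.

Then $N\models\neg\Box(\sigma\wedge\Box D^*\to D^*)$. Otherwise, since $\sigma\wedge\Box(\sigma\to D^*)$ provably implies $\Box D^*$, Löb's theorem would give $N\models\Box(\sigma\to D^*)$. So there is a prime $\Gamma\supseteq\Pr(N)\cup\{\sigma,\Box D^*\}$ that omits $D^*$. Put $j'=k+1$.

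*Challenge $(i,t)$.* Take any such $N$. It satisfies $\neg\Box_a\nu_t^*$ for all $a\in N_i$, since these $\Pi_1$ sentences lie in $C$. According to $N$, any finitely many members of $\Pr(N_i)\cup\mathrm{Diag}(N)$ are provable in some $\mathsf T_a$ with $a\in N_i$. So this set does not imply $\nu_t^*$, and it has a prime extension $\Gamma$ of type $t$. Put $j'=i$.

In both cases, apply Lemma 3 to $\Gamma$, obtaining $\Delta$ and $C'$. Together with $N_1,\dots,N_{k+1}$, $d_{k+1}=c\cap\Phi_2$ and $j'$, the theory $C'$ gives a realization. Every $\Sigma_1$ sentence of $C$ lies in $C'$, so the new position is a successor of the old one.

In case (R), $\sigma\in C'$ gives $B\in\bigcap X'_{k+1}$, and (∗) gives $D\notin\bigcap X'_{k+1}$. Also $\Box D\in c'\setminus c$, since $\Box D^*$ implies $B^*\rhd D^*$. In case (S), the successor is an answer by Lemma 3(3) and (∗).

Finally, apply Lemma 3 to a prime extension of $\Pr(\mathbb N)$ that omits $A^*$. With $N_1=\mathbb N$, $d_1=\emptyset$ and $j=1$ we get a realization, and its position refutes $A$ by (∗). This proves $1\Rightarrow2$. ∎

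## 6. From a system to a certificate

We use the following consequence of Higman's lemma [Ju, ABJ].

> A set of words over a finite alphabet that is closed under deleting letters is a finite union of products $F_1\cdots F_r$. Each factor is either $\{a,\varepsilon\}$ for a letter $a$, or $L^*$ for a set $L$ of letters.

**Lemma 5.** *There is $m$ such that every position in $\mathcal W$ has a compression in $\mathcal W$ of length at most $m$.*

*Proof.* Let $p=(c;(d_i,X_i)_{i\le k};j)$, let $q$ be a position with the same colour, and let $n\ge1$. Write $p\le_nq$ if there are nonempty sets of levels of $q$,
$$J_{1,1}\le\dots\le J_{1,n}\le J_{2,1}\le\dots\le J_{k,n},$$
where $J\le J'$ means $\max J\le\min J'$, such that for all $i$ and $l$:

* all levels in $J_{i,l}$ have label $X_i$, and they are live if $i\le j$;
* the union of their $d$-components includes $d_i$.

Let $\mathcal W'$ be the set of positions $p$ such that for every $n$ there is $q\in\mathcal W$ with $p\le_nq$. We claim that $\mathcal W'$ is a system, so that $\mathcal W'\subseteq\mathcal W$.

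Consider a challenge to $p\in\mathcal W'$. Fix $n$, and let $M$ be the number of types. Choose $q\in\mathcal W$ with $p\le_{(M+1)n}q$. Put the same challenge to $q$, replacing $i$ by $\max J_{i,(M+1)n}$ in case (S). Let $q'\in\mathcal W$ be an answer.

For each $h\le k$, divide the sets $J_{h,l}$ into $M+1$ consecutive groups of $n$ sets. The labels of $q'$ decrease strictly at most $M$ times. So they are constant on one of these groups; call that value $X'_h$. Let $X'_{k+1}$ be the last label of $q'$, and let $c'$ be its colour. Put $j'=k+1$ in case (R), and $j'=i$ in case (S).

These data define a successor $p'$ of $p$. Indeed, $X'_h\subseteq X_h$, and $X'_h$ respects sets whose union includes $d_h$. The live labels of $p'$ are live labels of $q'$, so they are $c'$-closed.

The position $p'$ answers the challenge. This is immediate in case (R). In case (S), $X_i'$ includes the label of the challenged level of $q'$, so it contains $t$ and includes the required $Y$.

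Moreover $p'\le_nq'$: use the chosen groups, followed by $n$ copies of the last level. Since $p$ has finitely many successors, one answer $p'$ works for arbitrarily large $n$, and hence for all $n$. This proves the claim.

Now fix a colour, and regard positions as words in the letters $(d,X,\text{live or dead})$. A subword $p$ of $q\in\mathcal W$ satisfies $p\le_nq$ for all $n$, using repeated singletons. So $\mathcal W$ is closed under deleting letters, and it is a finite union of products as above. All letters of a factor $L^*$ have the same label and status, because they can occur in either order.

Given a word in one of these products, merge each nonempty piece that comes from a starred factor into a single level. The result $p$ has length at most the number of factors. Repeating each such piece $n$ times instead gives $q\in\mathcal W$ with $p\le_nq$. So $p\in\mathcal W'\subseteq\mathcal W$. There are finitely many colours and products, which gives $m$. ∎

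Take $m\ge1$. The positions of $\mathcal W$ of length at most $m$ form a certificate. This proves $2\Rightarrow3$.

## 7. From a certificate to a propositional substitution

Fix a certificate containing a position $q_0$ that refutes $A$.

### The graph of the certificate

For each member $q$ and each challenge to $q$, choose an answer and a compression $q'$ of that answer in the certificate. Call this an *R-edge* or *S-edge* $e$ from $q$ to $q'$, according to the challenge. If $q$ and $q'$ have lengths $k$ and $k'$, the compression gives a nondecreasing surjection
$$\pi_e:\{1,\dots,k+1\}\to\{1,\dots,k'\}.$$
Add one more R-edge $e_0$, with target $q_0$ and no source. Let $Z$ be the finite set of edges.

For $z\in Z$, let $c(z)$ be the colour of its target, and $\mathcal X(z)$ the set of live labels of its target. For an S-edge $z$, let $t_z$ and $Y_z$ be the type and the set occurring in the answer. Every member of $\mathcal X(z)$ contains $t_z$ and includes $Y_z$.

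Write $z\preceq z'$ if some path of edges begins with $z$ and ends with $z'$, allowing $z=z'$. Then
$$z\preceq z'\preceq z\ \Longrightarrow\ \mathcal X(z)=\mathcal X(z').\tag{3}$$
To see this, note first that a cycle contains no R-edge, since R-edges strictly increase $c\cap\Phi_1$. Along an S-edge, the sum of the sizes of the labels of the live levels cannot increase. Live labels are nonempty, so this sum stays constant only if the sequence of live labels is unchanged.

### Assigning types to Kripke nodes

Introduce $\Pi_2$ variables $a_z$ for $z\in Z$, and consider all finite intuitionistic Kripke models for these variables. For a node $w$ and for $U\subseteq Z$, put
$$U(w)=\{z:w\nVdash a_z\},\qquad c(U)=\Phi_2\cap\bigcap_{z\in U}c(z).$$

Let $G$ be a set of pairs $(U',t')$, where $U'\subseteq U$ and $t'$ is a type with $t'\cap\Phi_2=c(U')$. Let $Y$ be the set of types occurring in $G$. A *candidate* is a root $t$ over $Y$ with $t\cap\Phi_2=c(U)$. Candidates exist, since $c(U)\subseteq\bigcap Y$: make all unrestricted variables false and extend by recursion on formulas.

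Define a candidate $F(U,G)$ by the first applicable rule. Choices are made using a fixed ordering of the types.

1. If $(U,\bigcap Y)\in G$, take $\bigcap Y$.
2. If $G=\emptyset$ and $U=\{z\}$, take $c(z)$.
3. If the types $t_z$, for S-edges $z\in U$, have a least member under inclusion, and it is a candidate, take it.
4. Suppose $U$ has a $\preceq$-least element $z$, and some member of $\mathcal X(z)$ includes $Y$ and contains a candidate. Take a candidate from the smallest such member. By (3), the choice of $z$ does not matter.
5. Take any candidate.

Working down from the maximal nodes, define
$$G^+(w)=\{(U(v),t(v)):v>w\},\qquad t(w)=F(U(w),G^+(w)).$$

**Lemma 6.** *There are propositional formulas $\theta(B)$ in the variables $a_z$, for $B\in\Phi$, such that in every finite model*
$$w\Vdash\theta(B)\iff B\in t(w).$$
*The map $\theta$ commutes with the propositional connectives, and $\theta(P)=\bigwedge\{a_z:P\notin c(z)\}$ for $P\in\Phi_2$.*

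*Proof.* Call a property of nodes *definable* if, uniformly over all finite models, it is a Boolean combination of conditions $w\Vdash\psi$. If a property is definable, then "it holds at every $v\ge w$" is expressed by forcing a single formula. To see this, put the property in conjunctive normal form and read each clause as an implication.

Put $H(U,G)=G\cup\{(U,F(U,G))\}$ and $G(w)=H(U(w),G^+(w))$. Rule 1 gives
$$H(U,H(U,G))=H(U,G).\tag{4}$$
The set $G(w)$ determines $U(w)$, as its largest first component, and $t(w)$, as its least second component.

We show by induction on $|G|$ that "$G(w)=G$" is definable. We may assume that $G$ occurs as a value; let $U$ be its largest first component. Call $v$ *small* if $|G(v)|<|G|$, and put
$$L(v)=\bigcup\{G(u):u\ge v,\ u\text{ small}\}.$$
By induction, smallness and each possible value of $L(v)$ are definable. It therefore suffices to show that $G(w)=G$ is equivalent to the following condition:

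> $w$ is not small, and every non-small $v\ge w$ satisfies $U(v)=U$ and $H(U,L(v))=G$.

Suppose $G(w)=G$, and let $v\ge w$ be non-small. Then $G(v)=G$, so $U(v)=U$. Choose a maximal non-small $u\ge v$. Then $L(u)=G^+(u)$, so $H(U,L(u))=G$. Now $L(u)\subseteq L(v)\subseteq G$, and $G\setminus L(u)$ has at most one element. So $L(v)$ is $L(u)$ or $G$. By (4), $H(U,L(v))=G$ in either case.

Conversely, assume the condition, and argue downwards over the non-small $v\ge w$. If $v$ is maximal among them, then $G^+(v)=L(v)$. Otherwise $G^+(v)=G$, by induction and because $L(v)\subseteq G$. In both cases $G(v)=G$, using (4).

For an unrestricted variable $p\in\Phi$, the property "$p\in t(w)$" is thus definable. It is also persistent, so it is expressed by forcing a formula $\theta(p)$. Define $\theta$ on the rest of $\Phi$ as in the statement. The equivalence holds on $\Phi_2$ because $t(w)\cap\Phi_2=c(U(w))$. It extends to all of $\Phi$ by the root condition, using induction on formulas and downward induction on nodes. ∎

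Call $w$ *$t$-special* if $t(w)=t$ and $U(w)$ is a nonempty set of S-edges $z$ with $t_z\supseteq t$. Let $\mathcal K_z$ be the one-node model with $U=\{z\}$. Its node receives the type $c(z)$.

**Lemma 7.**

*(a) Let $Y=\{t(v):v>w\}$. Suppose that $U(w)=\{z\}\cup\bigcup_{v>w}U(v)$, that $z$ is $\preceq$-least in $U(w)$, and that $Y$ is $c(z)$-admissible. If $X\in\mathcal X(z)$ includes $Y$ and contains $t_{z'}$ for every S-edge $z'\in U(w)$, then $t(w)\in X$.*

*(b) Let $z$ be an S-edge. If $Y_z=\emptyset$, the node of $\mathcal K_z$ is $t_z$-special. Otherwise take, for each $t'\in Y_z$, a model with a $t'$-special root. In the MP case also take $\mathcal K_z$. Put a new root $w$ below these models, with $U(w)=\{z\}\cup\bigcup_{v>w}U(v)$. Then $w$ is $t_z$-special.*

*Proof.* Put $Y=\{t(v):v>w\}$ in both parts. The equation for $U(w)$ gives $c(U(w))=c(z)\cap\bigcap Y\cap\Phi_2$. So every $c(z)$-root over a set with the same intersection as $Y$ is a candidate at $w$.

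(a) Each of rules 1–3 selects a member of $X$. Since $X$ is $c(z)$-closed, it contains a candidate. So if rules 1–3 do not apply, rule 4 does, and it selects from a subset of $X$.

(b) If $Y_z=\emptyset$, then $t_z=c(z)$, and the claim follows. Otherwise $\bigcap Y=\bigcap Y_z$; in the MP case this uses $c(z)\in Y_z$. So $t_z$ is a candidate.

Every $t'\in Y_z$ strictly includes $t_z$. Hence the special roots have nonempty $U$-sets that omit $z$. It follows that no $v>w$ has $U(v)=U(w)$. Thus rules 1 and 2 do not apply, and rule 3 selects $t_z$. ∎

Let $\Psi$ be the set of subformulas of $\top$, $\bot$, the $a_z$ and the $\theta(B)$. Section 3 applies with $\Psi$ in place of $\Phi$; we then speak of *$\Psi$-types*. The $\Psi$-type of a node $w$ determines $U(w)$ and $t(w)$.

## 8. From a certificate to arithmetic

### The run

We define a primitive recursive run through the graph, in stages $s=1,2,\dots$. Once it has started, its state consists of three items:

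* the most recent edge, whose target is the *current position*, of length $k$ say;
* a *rank* $r\in\mathbb N$;
* a nondecreasing, finitely coded map $\lambda:\mathbb N\to\{1,\dots,k+1\}$.

The *available moves* are the following pairs:

* $(e_0,0)$, if the run has not started;
* $(e,n)$, where $e$ is an R-edge leaving the current position and $n$ is the stage of the most recent move;
* $(e,n)$, where $n<r$ and $e$ is the S-edge for a challenge $(\lambda(n),t)$ to the current position.

Suppose the move $(e,n)$ is made at stage $s$, and the target of $e$ has length $k'$. The new rank is $s$ for an R-edge and $n$ for an S-edge. For $u<s$, the new value of $\lambda(u)$ is $\pi_e(\lambda(u))$, or $1$ if $e=e_0$. For $u\ge s$ it is $k'+1$.

Let $\mathrm{Last}(e,n)$ say that $(e,n)$ is the last move ever made. The move $(e,n)$ is *triggered* at stage $s$ if $\neg\mathrm{Last}(e,n)$ has a proof with code below $s$. For an R-edge this is to be a proof in PA, and for an S-edge a proof in $\mathrm{PA}_n$. At each stage we make the least available triggered move, if there is one. The diagonal lemma supplies the self-reference.

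PA proves the following facts directly from the definitions.

* **(R1)** There are finitely many moves. At most $|\Phi_1|+1$ of them use R-edges, and each S-move lowers the rank.
* **(R2)** $\lambda(n)\le k$ iff a move has been made at a stage greater than $n$. In that case call the label of level $\lambda(n)$ the *label of $n$*. This label can only shrink as time passes or as $n$ increases. If $n<r$, then level $\lambda(n)$ is live.
* **(R3)** Suppose consecutive moves occur at stages $s\le n<s'$, and the first leads to a position of colour $c$. Then the first label of $n$ is the last label of the position reached at stage $s'$. All labels of $n$, from then on, respect $c$.

We use the following notation.

* $\mathrm{St}$ is the $\Sigma_1$ sentence "the run starts".
* $\mathrm{Fin}(z)$ says that the last move uses the edge $z$.
* $X(n)$ is the final label of $n$. Assertions about $X(n)$ include that it is defined.
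* $\sigma_X(n)$ is the $\Sigma_1$ formula "at some stage $n$ has a label included in $X$". For $B\in\Phi$, write $\sigma_B$ for $\sigma_{\{t:B\in t\}}$.
* $\mathrm{Live}(n)$ is the $\Pi_2$ formula "at arbitrarily late stages the run has a rank greater than $n$".

Interpret $a_z$ as the $\Pi_2$ sentence "at arbitrarily late stages, $z$ is not the most recent edge". In PA this is equivalent to $\neg\mathrm{Fin}(z)$. From now on we identify propositional formulas in the $a_z$ with their arithmetical interpretations. We have
$$\mathrm{HA}\vdash\neg\neg(a_z\vee a_{z'})\qquad(z\ne z').\tag{5}$$
Indeed, let $\beta_z(x)$ be the $\Pi_1$ formula "at no stage after $x$ is $z$ the most recent edge". PA proves $\exists x(\beta_z(x)\vee\beta_{z'}(x))$, so HA proves its double negation by the negative translation. By (F4), HA also proves $\beta_z(x)\to a_z$.

**Lemma 8.** *$\mathrm{PA}\vdash\forall n\,\Box^c(\mathrm{St}\to\mathrm{Live}(\dot n))$. In the standard model the run never starts.*

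*Proof.* PA proves the following. If the last move is $(e,u)$ and the final rank is at most $n$, then the proof that triggered this move is a $\mathrm{PA}_n$-proof of the false sentence $\neg\mathrm{Last}(e,u)$. Now (F2) gives the first claim.

If the run started in $\mathbb N$, the soundness of PA would make its final rank exceed every $n$. ∎

### The upper bound

**Lemma 9.** *For $B\in\Phi$, $\ \mathsf T\vdash\forall n\,(\mathrm{Live}(n)\wedge\sigma_B(n)\to\theta(B))$.*

*Proof.* Treat $n$ as a new constant. We prove the following claim, for all $X$ at once, by downward induction on the $\Psi$-type of $\Gamma$.

> Let $\Gamma$ be a prime theory containing $\mathrm{Live}(n)$ and $\sigma_X(n)$. Then its $\Psi$-type is that of the root $w$ of a finite model in which $t(v)\in X$ for all nodes $v$, and $t_z\in X$ for all S-edges $z\in U(w)$.

Apply Lemma 3 for $\Psi$. It gives $\Delta$, $C$ and a set $Y^\Psi$ of strictly larger $\Psi$-types. By (F4), there is a model $N$ of PA and of the $\Pi_2$ sentences of $C$. In $N$ the run has a last edge $z$, and $X'=X(n)$ satisfies $X'\in\mathcal X(z)$ and $X'\subseteq X$.

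Every $\Sigma_1$ sentence of the language of $C$ that is true in $N$ lies in $C$, and hence in $\Delta$. In particular $\Delta$ contains $\sigma_{X'}(n)$ and the sentence "$z$ is traversed". By (F4), it follows that $a_{z'}\in\Delta$ whenever $z\not\preceq z'$.

Since $N\models\neg a_z$, we have $a_z\notin C$. By (5), all other $a_{z'}$ lie in $C$. So the $\Psi$-type of $C$ is that of the node of $\mathcal K_z$.

Apply the induction hypothesis, with $X'$, to proper prime extensions of $\Delta$ representing the members of $Y^\Psi$. Put a new root $w$ below the resulting models, forcing exactly the variables that lie in $\Delta$. By Lemma 3(3), $w$ has the $\Psi$-type of $\Gamma$, and
$$U(w)=\{z\}\cup\bigcup_{v>w}U(v).$$
We have seen that $z$ is $\preceq$-least in this set. The set $\{t(v):v>w\}$ is $c(z)$-admissible, because in the MP case a nonempty $Y^\Psi$ contains the $\Psi$-type of $C$. If $z$ is an S-edge, then $t_z\in X'$. So Lemma 7(a) gives $t(w)\in X'\subseteq X$, and the claim is proved.

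Take $X=\{t:B\in t\}$. By the claim and Lemma 6, every prime theory containing $\mathrm{Live}(n)$ and $\sigma_B(n)$ contains $\theta(B)$. The lemma follows. ∎

### The lower bound

**Lemma 10.** *For $B\in\Phi$, PA proves that for every $m$ and all sufficiently large $n$,*
$$\Box^c\big(\mathrm{St}\wedge\Box_{\dot m}\theta(B)\to B\in\textstyle\bigcap X(\dot n)\big).$$

*Proof.* For a type $t$, let $\mu_t$ be the conjunction of the formulas $\nu_\tau$, where $\tau$ ranges over the $\Psi$-types of $t$-special nodes. If $B\notin t$, then $\mathrm{IPC}\vdash\theta(B)\to\mu_t$.

*Step 1.* For every S-edge $z$,
$$\mathrm{PA}\vdash\forall m\,\Box^c\Big(\mathrm{Fin}(z)\wedge\bigwedge_{t'\in Y_z}\neg\Box_{\dot m}\mu_{t'}\to\neg\Box_{\dot m}\mu_{t_z}\Big).\tag{6}$$

By compactness and Lemma 1, it suffices to check the inner implication in each model $(N,m)$ of PA that satisfies $\rho(m)$ for all reflection formulas $\rho$. Assume its antecedent, and let $C$ be the complete theory of $(N,m)$. The $\Psi$-type $\gamma$ of $C$ is that of $\mathcal K_z$. By Lemma 2 for $\Psi$, the set $X_m(C)$ of $\Psi$-types is $\gamma$-closed.

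If $Y_z=\emptyset$, then $\gamma\in X_m(C)$ is the $\Psi$-type of a $t_z$-special node, and we are done.

Otherwise, for each $t'\in Y_z$ the antecedent gives a $t'$-special node whose $\Psi$-type lies in $X_m(C)$. Take these $\Psi$-types, together with $\gamma$ in the MP case. The set $X_m(C)$ contains a $\gamma$-root over them. This root is the $\Psi$-type of the node $w$ built in Lemma 7(b), since a root over a given set is determined by its variables. That node is $t_z$-special, so $N\models\neg\Box_m\mu_{t_z}$.

*Step 2.* We prove, by external downward induction on $t$, that
$$\mathrm{PA}\vdash\forall m\,\exists n\,\Box^c\big(t\in X(\dot n)\to\neg\Box_{\dot m}\mu_t\big).\tag{7}$$
By (R2), if one value of $n$ works then so do all larger values.

Reason in PA and fix $m$. Choose $n_1$ that works for all $t'\supsetneq t$. Let $z$ be an S-edge with $t_z=t$. Provably, for $n\ge n_1$, $\mathrm{Last}(z,n)$ implies $\mathrm{Fin}(z)$ and $Y_z\subseteq X(n)\subseteq X(n_1)$. By (6) and the choice of $n_1$, there is therefore a PA-proof of
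$$\forall n\ge n_1\,\big(\Box_m\mu_t\to\neg\mathrm{Last}(z,n)\big).$$
Choose $n\ge n_1$ larger than the codes of these finitely many proofs. By (F1), PA proves
$$\Box_m\mu_t\to\Box^c_n\neg\mathrm{Last}(z,n)$$
for each such $z$.

For these values of $m$ and $n$, PA can now argue as follows. Suppose $t\in X(n)$. Then the run starts, so $\mathrm{Live}(n)$ holds by Lemma 8. Let $z$ be the edge for the challenge $(\lambda(n),t)$ to the final position. The move $(z,n)$ is available at all late stages. If $\Box_m\mu_t$ held, this move would also be triggered at all late stages, and the run would move again. Hence $\neg\Box_m\mu_t$. This proves (7).

Apply (7) to the finitely many types that omit $B$. Lemma 8 ensures that $X(n)$ is provably defined under $\mathrm{St}$, and the lemma follows. ∎

### The truth lemma

**Lemma 11.** *For $B\rhd D\in\Phi$, $\ \mathrm{HA}+\mathrm{St}\vdash(\theta(B)\rhd\theta(D))\leftrightarrow\theta(B\rhd D)$.*

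*Proof.* Both sides are conjunctions of $\Pi_2$ sentences, so by (F4) we may reason in $\mathrm{PA}+\mathrm{St}$. Let $s$ be the stage of the last move, and $c$ the final colour. Then $\theta(B\rhd D)$ holds iff $B\rhd D\in c$.

By (F1), $\mathrm{St}$ is provable. Lemma 8 and the formalized (F4) give $\Box\mathrm{Live}(\dot n)$ for every $n$. So Lemma 9 gives, for every $n$,
$$\Box(\sigma_B(\dot n)\to\theta(B))\quad\text{and}\quad\Box(\sigma_D(\dot n)\to\theta(D)).\tag{8}$$

*Suppose $B\rhd D\in c$.* Given $m$, take $n\ge s$ as in Lemma 10 for $B$. PA verifies the run up to stage $n$, so by (R3) it proves that $X(n)$ respects $c$. Hence PA proves that $\Box_m\theta(B)$ implies $D\in\bigcap X(n)$, and therefore $\sigma_D(n)$.

By (F4), $\mathsf T$ proves $\Box_m\theta(B)\to\sigma_D(n)$. By (8), it proves $\Box_m\theta(B)\to\theta(D)$. Since $m$ was arbitrary, (1) gives $\theta(B)\rhd\theta(D)$.

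*Suppose $B\rhd D\notin c$.* Let $e$ be the R-edge for this challenge, and $X$ the last label of its target. Thus $B\in\bigcap X$ and $D\notin\bigcap X$. The move $(e,s)$ stays available and no further move is made. So $\mathrm{PA}+\mathrm{Last}(e,s)$ is consistent. By (R3), this theory proves $X(n)=X$ for each $n\ge s$. In particular it proves $\sigma_B(s)$.

Assume $\theta(B)\rhd\theta(D)$. By (8) and the definition of preservativity, some $\mathsf T_m$ proves $\sigma_B(s)\to\theta(D)$. By (F1), $\mathrm{PA}+\mathrm{Last}(e,s)$ then proves $\Box_m\theta(D)$. By Lemma 10, it proves $D\in\bigcap X(n)$ for large $n$. This contradicts its consistency. ∎

### Proof of $3\Rightarrow1$ in Theorem 4

For unrestricted and $\Pi_2$ variables in $\Phi$, put $p^*=\theta(p)$, written in $\Pi_2$ form in the second case. For a $\Sigma_1$ variable $p\in\Phi$, let $p^*$ say that the run reaches a position whose colour contains $p$. Since $c\cap\Phi_1$ never decreases, $p^*\leftrightarrow\theta(p)$ is provable in $\mathrm{PA}+\mathrm{St}$, and hence in $\mathrm{HA}+\mathrm{St}$ by (F4).

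By induction on $B\in\Phi$,
$$\mathsf T+\mathrm{St}\vdash B^*\leftrightarrow\theta(B).$$
In the step for $\rhd$, use $\mathrm{St}\to\Box\mathrm{St}$ to move the induction hypotheses under $\Box$. Preservativity respects provable equivalence, so Lemma 11 applies.

Suppose $\mathsf T\vdash A^*$. Then some $\mathsf T_m$ proves $\mathrm{St}\to\theta(A)$, so PA proves $\mathrm{St}\to\Box_m\theta(A)$. By Lemma 10 and the soundness of PA, there is a standard $n$ such that
$$\mathrm{PA}\vdash\mathrm{St}\to A\in\textstyle\bigcap X(n).$$

The run never starts in $\mathbb N$, so $\mathrm{PA}+\mathrm{Last}(e_0,0)$ is consistent. This theory proves $\mathrm{St}$. It also proves that no move occurs by stage $n$, and hence that $X(n)$ is the label of $q_0$. Since $q_0$ refutes $A$, we have a contradiction.

Thus $\mathsf T\nvdash A^*$. This completes the proofs of Theorem 4 and Theorem A. ∎

## 9. Iemhoff's conjecture

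The system $\mathsf{iPH}$ [Ie] has only unrestricted variables. It extends IPC by the rule "from $A\to B$ infer $A\rhd B$" and by the following axioms:

* $(A\rhd B)\wedge(B\rhd C)\to A\rhd C$;
* $(A\rhd B)\wedge(A\rhd C)\to A\rhd(B\wedge C)$;
* $(A\rhd B)\to(A\vee C)\rhd(B\vee C)$;
* $A\rhd\Box A$ and $(\Box A\to A)\rhd A$;
* Montagna's axiom, $(A\rhd B)\to(\Box C\to A)\rhd(\Box C\to B)$;
* Visser's axioms, $(E\to A_{n+1}\vee A_{n+2})\rhd\bigvee_{i\le n+2}(E)(A_i)$, where $E=\bigwedge_{i\le n}(A_i\to B_i)$.

Here $(E)(\cdot)$ commutes with $\wedge$, fixes $\bot$ and boxed formulas, and sends every other formula $D$ to $E\to D$.

*Proof of Theorem B.* Put $P=p\rhd\bot$. Every $P^*$ is $\Pi_2$, so the formalized (F4) gives $\mathrm{HA}\vdash\Box\neg\neg P^*\to\Box P^*$. We show that $\mathsf{iPH}$ does not prove $\Box\neg\neg P\to\Box P$.

Below, $\vdash$ means provability in IPC. Let $A^0$ result from $A$ by replacing its outermost $\rhd$-formulas by $\top$. For a propositional substitution $\xi$, put $\Gamma_\xi=\{A:\ \vdash\xi(A^0)\}$. A family of sets of formulas *validates* $B\rhd D$ if every member that contains $B$ contains $D$. Consider the families
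$$\mathcal F=\{\Gamma_\xi:\xi\text{ a substitution}\},\qquad\mathcal F_0=\{\Gamma_{\rm id}\}.$$

Let $s$ be a new variable. Obtain $A^1$ by replacing each outermost $\rhd$-formula of $A$ by:

* $\top$, if $\mathcal F$ validates it;
* $s\vee\neg s$, if $\mathcal F_0$ validates it but $\mathcal F$ does not;
* $s$, otherwise.

Put $\Gamma^1=\{A:\ \vdash A^1\}$ and $\mathcal F_1=\{\Gamma_{\rm id},\Gamma^1\}$. Substituting $\top$ for $s$ shows that $\vdash s\to A^1$ iff $\vdash A^0$. In particular $\Gamma^1\subseteq\Gamma_{\rm id}$. Also $(\Box A)^1$ is $\top$ if $\vdash A^0$, and is $s$ otherwise.

We check that each of the three families satisfies every modal axiom, read as a condition on the $\rhd$-formulas that it validates.

* The first three axioms hold because all the sets are closed under IPC-consequence and have the disjunction property.
* The next two are trivial for $\Gamma_\xi$. If $A$ or $\Box A\to A$ lies in $\Gamma^1$, then $\vdash A^0$ and $(\Box A)^1=\top$. So they hold for $\Gamma^1$ too.
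* For Montagna's axiom, each family is closed under $\Gamma\mapsto\{A:\Box C\to A\in\Gamma\}$. This operation fixes each $\Gamma_\xi$, and sends $\Gamma^1$ to itself or to $\Gamma_{\rm id}$.
* For Visser's axioms, write $A'$ for the relevant translation, $\xi(A^0)$ or $A^1$. Suppose no $((E)(A_i))'$ is provable. Then each $A_i$ has a conjunct $D_i$ such that either $D_i'\in\{\bot,s\}$ or $\nvdash E'\to D_i'$. In the second case take a Kripke model of $E'$ that refutes $D_i'$. Put a new root, forcing no variable, below these models. It forces no $A_i'$, so it forces $E'$ and refutes $E'\to A'_{n+1}\vee A'_{n+2}$.

Let $v$ be a classical valuation that makes a $\rhd$-formula true iff $\mathcal F_1$ validates it. We claim that every theorem of $\mathsf{iPH}$ lies in $\Gamma^1$ and is true under $v$.

The modal axioms are true under $v$ by the check above. They lie in $\Gamma^1$ because they are Horn conditions satisfied by both $\mathcal F$ and $\mathcal F_0$, and the three values $s,\ s\vee\neg s,\ \top$ form a chain. The axioms of IPC and modus ponens are immediate. If $A\to B\in\Gamma^1$, then $A\to B$ lies in every $\Gamma_\xi$ too, so all three families validate $A\rhd B$. This proves the claim.

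Finally, $\mathcal F_0$ validates $P$, since $\nvdash p$. The family $\mathcal F$ does not, as $\xi(p)=\top$ shows. Thus $P^1=s\vee\neg s$, so $\neg\neg P\in\Gamma^1\subseteq\Gamma_{\rm id}$ and $P\notin\Gamma^1$. Therefore $v$ makes $\Box\neg\neg P$ true and $\Box P$ false. ∎
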